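\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\algoname}{Virtual Market Greedy}

\title{Online Nash Social Welfare Maximization:\\ How Much Must Be Predicted?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Divisible goods arrive in adversarial order and must be shared at once among $N$ agents, with the aim of maximizing the Nash social welfare. Banerjee, Gkatzelis, Gorokh, and Jin showed that predicting one number per agent, her total value, lowers the competitive ratio from $\Theta(N)$ to $O(\log N)$. We ask whether some other prediction would do better, and we answer the question for all \emph{individual} predictions: those that an agent can compute from her own future values and shared random bits.

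If each agent supplies $b\le N$ bits in addition to her total value, the optimal competitive ratio is $\Theta(1+\log(N/b))$. So no individual prediction of $N^{1-\epsilon}$ bits improves on the total value by more than a constant factor, whereas $O(N)$ bits give a constant ratio for any number of goods.

We also determine the value of consultation. If the agents may react to each other's predictions over $r$ stages before the first good arrives, the optimal ratio is $\Theta(\log(N^{1/r}/b))$, provided that $b$ is at least logarithmic and $N^{1/r}/b$ at least polylogarithmic in $N$. In particular, messages of logarithmic length give the ratio $\Theta((\log N)/r)$ for $r$ up to order $\log N/\log\log N$.
\end{abstract}

\section{Introduction}

A divisible good arrives in each of $T$ rounds. On its arrival we learn the value $v_{i,t}$ that each of $N$ agents has for it, and we must split it irrevocably. Utilities add up over the rounds. The objective is the Nash social welfare (NSW), the geometric mean of the final utilities, which is the standard compromise between efficiency and fairness.

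With no knowledge of the future, no algorithm beats the equal split by more than a constant factor. Banerjee, Gkatzelis, Gorokh, and Jin~\cite{BGGJ} found that very little knowledge changes this. Given each agent's \emph{monopolist utility} $V_i=\sum_t v_{i,t}$, their Set-Aside Greedy algorithm is $O(\log N)$-competitive, and they proved that this is nearly the best use of that prediction.

Their prediction is attractive because it is short and because it concerns one agent at a time. A research group that shares a cluster can forecast its own workload, and a charity served by a food bank can forecast its own demand. Neither can be expected to forecast everyone else's. But the total is only one of many things that an agent could forecast. She could report when her demand peaks, a histogram of her values, a list of the days that matter most to her, or a cleverly designed sketch. Several such predictions have since been studied in online fair division, each with its own analysis.

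It has remained unclear whether the logarithmic loss comes from the choice of $V_i$ or from the problem itself. Existing lower bounds do not decide this, because in their hard instances an agent could give away her fate with a few more bits. In this paper we optimize over the prediction and the algorithm together.

\subsection{Our Results}

We allow each agent to compute any $b$-bit message from her own valuation and from random bits shared by everybody. The online algorithm receives these messages and the numbers $V_i$. More generally, we allow $r$ \emph{stages} of such messages before the first good arrives, in which each agent may also read all messages from earlier stages. Let $\rho(N,r,b)$ be the best competitive ratio that can be achieved in this way. Our first result covers predictions in the usual sense, where $r=1$.

\begin{theorem}\label{thm:one}
For all $1\le b\le N$, we have $\rho(N,1,b)=\Theta\bigl(1+\log(N/b)\bigr)$.
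\end{theorem}

The monopolist utility is therefore optimal, up to a constant factor, among all individual predictions of at most $N^{1-\epsilon}$ bits. At the other end, $O(N)$ bits per agent remove the logarithm altogether, however large $T$ is. To our knowledge, this is the first ratio of $o(\log N)$ on arbitrary adversarial instances from individual predictions whose length does not grow with $T$. By contrast, a predictor who knows the whole instance needs only $\log\log N+O(1)$ bits per agent for a constant ratio (Section~\ref{sec:warmup}). What makes good predictions long is that no agent knows her competition.

Our second result says how quickly consultation makes up for this.

\begin{theorem}\label{thm:many}
There is an absolute constant $C$ such that, whenever $b\ge C\log N$ and $N^{1/r}/b\ge(\log N)^C$,
\[
\rho(N,r,b)=\Theta\Bigl(\log\frac{N^{1/r}}{b}\Bigr).
\]
In particular, for $b=\lceil C\log N\rceil$ and $r\le c\log N/\log\log N$, with $c>0$ a small constant, the optimal ratio is $\Theta((\log N)/r)$. For each fixed $r$, a constant ratio is achieved with $b=O(N^{1/r}\log N)$ and requires $b=\Omega(N^{1/r})$.
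\end{theorem}

All constants in the $\Theta$-bounds are absolute. The upper bounds come from a single polynomial-time algorithm, \algoname. The lower bounds allow unlimited computation and use only $O(N\log N)$ goods.

\medskip
\noindent\textbf{Technical Highlights.}
The algorithm rests on three steps. First, a solution of the Eisenberg--Gale dual that is within a factor $G$ of optimal is enough for an $O(1+\log G)$-competitive allocation. Second, the agents can replace the $T$ real goods by $N$ \emph{virtual} goods without communicating. Each agent values a virtual good at the maximum of her real values after a shared random rescaling. For every dual solution, the price of a virtual good then equals the total price of all real goods divided by an exponential random variable. Third, the agents shop in this virtual market, using random samples from shrinking shortlists.

For the lower bound, each agent's prospects depend on one block of goods that few others want. This block is hidden among decoy blocks with $r$ different levels of popularity. We show that a stage of communication can expose only one level. Since the online algorithm also learns from the goods that it has already seen, the information argument must follow the order of arrival.

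\medskip
\noindent\textbf{Paper Structure.}
Section~\ref{sec:setting} defines the model, and Section~\ref{sec:warmup} examines some natural predictions. Section~\ref{sec:alg} presents and analyzes the algorithm, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:discussion} discusses inaccurate forecasts and open questions. Section~\ref{sec:extra} bounds the message lengths and derives Theorems~\ref{thm:one} and~\ref{thm:many}.

\subsection{Related Work}

The closest work is that of Banerjee et al.~\cite{BGGJ}, who proved the $O(\log N)$ upper bound and an $\Omega(\log^{1-\epsilon}N)$ lower bound for monopolist utilities. Barman, Khan, and Maiti~\cite{BKM} and Huang, Lee, Shu, and Wang~\cite{HLSW25} studied $p$-mean welfare with the same information. The latter paper determines the ratio for NSW up to a doubly logarithmic factor. Huang, Li, Shu, and Wei~\cite{HLSW23} replace predictions by assumptions on the instance. Near-optimal welfare is attainable for stochastic inputs~\cite{YLGK,YKK}. It is also attainable for adversarial inputs from one parameter per agent, as Cohen and Panigrahi showed~\cite{CP}, but their parameters depend on the valuations of all agents jointly.

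For indivisible goods, recent papers study particular individual predictions: the largest value~\cite{Choo}, the multiset of values~\cite{NPT,NT}, and the maximin share~\cite{BEF}. Advice complexity~\cite{EFKR} also counts bits, but its advisor sees the entire input.

Our model of consultation is the blackboard model that Dobzinski, Nisan, and Oren~\cite{DNO} introduced for offline allocation. They gave multi-stage protocols for approximate matching. Alon, Nisan, Raz, and Weinstein~\cite{ANRW} and Braverman and Oshman~\cite{BO} proved lower bounds on the number of stages. Those lower bounds do not apply directly here, since our algorithm is shown every value for free before it has to allocate the good. We do, however, borrow the strategy of~\cite{BO}: a direct sum over goods, in the style of~\cite{BJKS}, with geometrically spaced levels of popularity.

Several other ingredients have precedents. Greedy allocation for a small positive power of the utilities belongs to online matching with concave returns~\cite{DJ,HLSW25}. The virtual goods are a max-stable sketch~\cite{Cohen,SHKT}. Pruning a shortlist by sampling goes back to Clarkson~\cite{Clarkson}, and our purchases resemble greedy load balancing for the Nash objective~\cite{BMMV}. The staircase in Section~\ref{sec:staircase} is a variant of the hard instances in~\cite{BGGJ,HLSW25}.

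\section{Setting}\label{sec:setting}

There are $N\ge2$ agents and $T$ rounds, with one divisible good per round. Agent $i$ has values $v_{i,t}\ge0$ with $V_i=\sum_t v_{i,t}>0$. An allocation satisfies $x_{i,t}\ge0$ and $\sum_i x_{i,t}\le1$, and it gives utilities $u_i=\sum_t v_{i,t}x_{i,t}$. We write $\GM(y)=(\prod_i y_i)^{1/N}$, so the NSW is $\GM(u)$. Let $x^*$ be an optimal allocation, $u^*$ its utilities, and $\OPT=\GM(u^*)$.

An \emph{$(r,b)$-algorithm} has two phases and a shared random string that is independent of the instance.
\begin{itemize}[leftmargin=*]
\item \emph{Prediction phase.} In each of $r$ stages, all agents simultaneously post $b$ bits each on a public board. The message of agent $i$ is a function of $(v_{i,t})_{t\le T}$, the earlier stages, and the random string. Her first message is accompanied by $V_i$, which is not counted.
\item \emph{Allocation phase.} The split of good $t$ is a function of the board, the random string, and all values from rounds $1,\dots,t$.
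\end{itemize}
As in~\cite{BGGJ}, the agents are not strategic. Let $\ALG$ denote the NSW obtained. The algorithm is $\rho$-competitive if $\E[\ALG]\ge\OPT/\rho$ on every instance, for every $T$. We define $\rho(N,r,b)$ as the infimum of such $\rho$ over all $(r,b)$-algorithms.

For a vector of \emph{multipliers} $\beta\in\mathbb{R}_{>0}^N$, define the total price and the duality gap by
\[
P(\beta)=\sum_t\max_i\beta_iv_{i,t},\qquad \gap(\beta)=\frac{P(\beta)}{N\cdot\GM(\beta)\cdot\OPT}.
\]
Every allocation satisfies $\sum_i\beta_iu_i\le P(\beta)$, so $\gap(\beta)\ge1$ by the AM--GM inequality. Put $\gamma_i=1/(Nu_i^*)$. The optimality conditions of the Eisenberg--Gale program~\cite{EG} say that $x^*$ gives good $t$ only to agents who maximize $\gamma_iv_{i,t}$. Hence
\begin{equation}\label{eq:gamma}
P(\gamma)=1,\qquad \gamma_iV_i\le1,\qquad \gap(\beta)=P(\beta)\cdot\GM\bigl((\gamma_i/\beta_i)_i\bigr).
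\end{equation}
In particular, the multipliers $\beta_i=1/V_i$ have $P(\beta)\le N$, and so their gap is at most $N$.

\section{Warm-Up: Natural Attempts at Better Predictions}\label{sec:warmup}

The ideal prediction is $u_i^*$ itself. It lies between $V_i/N$ and $V_i$, so it can be described up to a factor of $2$ with $\log\log N+O(1)$ bits. Lemma~\ref{lem:greedy} below turns such estimates into a constant ratio. But $u_i^*$ is not an individual quantity. An agent who values only the first good gets all of it if nobody else wants it, and a $1/N$ share if everybody has her valuation.

An agent could instead describe her valuation in more detail, by a histogram or by a sample of the goods she values. The difficulty is that her utility may come from a tiny part of her valuation, and she does not know which part.

\begin{example}
There are $d+1$ popular goods, where $1\ll d\ll N$, and all nonzero values equal $1$. Half of the agents value all the popular goods. Each of the others values $d$ popular goods and one good that nobody else wants. At the optimum, agents of the second kind have utility at least $1$, while those of the first kind have average utility at most $2(d+1)/N$. Yet all histograms are the same, and a sample of $o(d)$ goods is unlikely to contain an agent's private good.
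\end{example}

The example suggests that messages of length $b$ can resolve utilities only down to about $V_i/b$. This leaves a range of $N/b$, and Theorem~\ref{thm:one} confirms that the loss is the logarithm of this range. The example also shows why a second stage helps. The first samples expose the popular goods, and each agent can then ignore them.

\section{\algoname\ Algorithm}\label{sec:alg}

The algorithm has two integer parameters, the number of stages $r\le N$ and a sample size $s\le N$. We set
\[
K=\lceil N^{1/r}/s\rceil,\qquad \Lambda=12+6\ln(r+1)+3\ln K .
\]
The shared random string contains independent rate-one exponential variables $\xi_{t,g}$, one for each round $t$ and each \emph{virtual good} $g\in[N]$. Agent $i$ computes
\[
M_{i,g}=\max_t\frac{v_{i,t}}{\xi_{t,g}},\qquad w_{i,g}=2^{j_{i,g}}V_i,
\]
where the \emph{exponent} $j_{i,g}$ is the least nonnegative integer for which $w_{i,g}\ge M_{i,g}$.

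In each stage, every agent buys one virtual good. A good can be bought many times. After $n_g$ purchases its price is $p_g=(1+n_g)^3$, and agent $i$'s \emph{ratio} for it is $w_{i,g}/p_g$. Each agent keeps a shortlist $L_i$ and a threshold $a_i$ that bounds her ratio for every good she has discarded. The final thresholds provide the multipliers for the allocation phase.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{\algoname}
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item Set all $n_g=0$. Let $L_i$ consist of the $\lceil N/K\rceil$ goods with the largest $w_{i,g}$, and let $a_i$ be the largest $w_{i,g}$ outside $L_i$. (An empty maximum is $0$.)
\item In each stage $h=1,\dots,r$:
\begin{enumerate}[itemsep=1pt]
\item Each agent posts a set $S_i$ with its exponents. If $h<r$, then $S_i$ is formed by $s$ independent uniform draws from $L_i$. If $h=r$, then $S_i=L_i$, and she also posts $a_i$.
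\item For $i=1,\dots,N$ in turn, agent $i$ buys the good in $S_i$ with the largest current ratio.
\item If $h<r$, each agent ranks $L_i$ by her ratios just before her purchase and keeps the top $\lceil |L_i|/(sK)\rceil$ goods. She raises $a_i$ to the largest discarded ratio, if that is larger. If $h=r$, then $a_i$ is raised to the ratio of her purchase, if that is larger.
\end{enumerate}
\item Set $\beta_i=1/a_i$ and $\delta=1/\Lambda$. Split each real good so as to maximize $\sum_i(\beta_iu_i)^\delta$, where $u_i$ is agent $i$'s utility at the end of that round.
\end{enumerate}
\end{minipage}}
\end{center}

Ties are broken by index. Anyone can replay step 2(b) from the board, so it needs no further communication. In the last stage, $|L_i|=\lceil N/(K(sK)^{r-1})\rceil\le s$, so no message lists more than $s$ goods. To bound the message length in the worst case we add one exception. If an agent's $s$ largest exponents sum to more than
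\[
J=2s\log_2(4eN/s)+6\log_2N,
\]
she posts a flag instead, and the algorithm uses $\beta_i=1/V_i$ for all agents.

\begin{theorem}\label{thm:upper}
\algoname\ uses $r$ stages with $O(s\log(2N/s)+\log N)$ bits per message, and it is $21\Lambda$-competitive.
\end{theorem}

We first bound the competitive ratio in terms of the duality gap, and then show that the gap is small.

\subsection{From a Dual Solution to an Online Allocation}

\begin{lemma}\label{lem:greedy}
For any multipliers $\beta$ and any $\delta\in(0,1)$, step 3 guarantees
\[
\Bigl(\frac{\OPT}{\ALG}\Bigr)^{1-\delta}\le\frac{\gap(\beta)^\delta}{\delta}.
\]
\end{lemma}

\begin{proof}
Let $z_{i,t}$ be $\beta_i$ times the utility of agent $i$ after round $t$, and let $z_i=z_{i,T}$. We ignore goods that nobody values. Since $z^\delta$ has infinite slope at zero, $z_{i,t}>0$ whenever $v_{i,t}>0$. Let $\lambda_t$ be the maximum of $\delta\beta_iv_{i,t}z_{i,t}^{\delta-1}$ over the agents with $v_{i,t}>0$. By optimality of the split, the whole good goes to agents who attain this maximum. By concavity, round $t$ therefore increases $\sum_i z_{i,t}^\delta$ by at least $\lambda_t$. Using $z_i\ge z_{i,t}$, we get
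\[
\delta\sum_i\beta_iu_i^*z_i^{\delta-1}
=\sum_t\sum_i x^*_{i,t}\,\delta\beta_iv_{i,t}z_i^{\delta-1}
\le\sum_t\lambda_t\le\sum_iz_i^\delta\le N\Bigl(\frac{P(\beta)}{N}\Bigr)^{\delta}.
\]
The last step uses concavity and $\sum_iz_i\le P(\beta)$. By AM--GM, the left side is at least $\delta N\cdot\GM(\beta)^\delta\cdot\OPT\cdot\ALG^{\delta-1}$. Substituting $P(\beta)/N=\gap(\beta)\GM(\beta)\OPT$ finishes the proof.
\end{proof}

\subsection{Bounding the Duality Gap}

Until the proof of Theorem~\ref{thm:upper}, we analyze the prediction phase without the flag. The following property is the reason for the definition of the virtual goods.

\begin{lemma}\label{lem:stable}
For every fixed $\beta$, the variables $P(\beta)/\max_i\beta_iM_{i,g}$, for $g\in[N]$, are independent rate-one exponentials. The same holds for the variables $V_i/M_{i,g}$, for every fixed $i$.
\end{lemma}

\begin{proof}
Let $c_t=\max_i\beta_iv_{i,t}$. Exchanging the two maxima gives $\max_i\beta_iM_{i,g}=\max_tc_t/\xi_{t,g}$. This is at most $y$ with probability $\prod_te^{-c_t/y}=e^{-P(\beta)/y}$. For the second claim, take $c_t=v_{i,t}$.
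\end{proof}

For a rate-one exponential $\xi$, we will use the estimate
\begin{equation}\label{eq:moment}
\E\sqrt{\max\{1,2/\xi\}}\le1+\sqrt{2\pi}<4 .
\end{equation}
By~\eqref{eq:gamma}, the gap is the product of two factors. We start with the second, which is large only if the thresholds are too high.

\begin{lemma}\label{lem:threshold}
Let $U=\frac1N\sum_i\sqrt{\gamma_ia_i}$, where the $a_i$ are the final thresholds. Then $\E[U]\le28K$.
\end{lemma}

\begin{proof}
Let $W_g=\max_i\gamma_iw_{i,g}$. We have $w_{i,g}\le\max\{V_i,2M_{i,g}\}$, $\gamma_iV_i\le1$, and $P(\gamma)=1$. So Lemma~\ref{lem:stable} and~\eqref{eq:moment} give $\E\sqrt{W_g}\le4$.

Let $R_{i,h}$ be the ratio at which agent $i$ buys in stage $h$. The $k$-th purchase of good $g$ is made at price $k^3$. Therefore
\begin{equation}\label{eq:purchases}
\E\sum_{i,h}\sqrt{\gamma_iR_{i,h}}\le\E\sum_g\sqrt{W_g}\sum_{k\ge1}k^{-3/2}\le12N .
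\end{equation}

Let $\theta_{i,0}$ be the initial threshold. It is at most $w_{i,g}$ for each of the at least $N/K$ goods on the initial shortlist. Hence $\sqrt{\gamma_i\theta_{i,0}}\le\frac KN\sum_g\sqrt{W_g}$, which has expectation at most $4K$.

For $1\le h<r$, let $\theta_{i,h}$ be the largest ratio that agent $i$ discards in stage $h$. Condition on all the $\xi_{t,g}$, on the earlier stages, and on the draws of agents $1,\dots,i-1$ in stage $h$. This fixes the prices at her turn, and so it fixes both $\theta_{i,h}$ and the goods she will keep. Her own draws are still uniform. One of them is a good she will keep with probability at least
\[
1-\Bigl(1-\frac1{sK}\Bigr)^s\ge1-e^{-1/K}\ge\frac1{2K},
\]
and in that case $R_{i,h}\ge\theta_{i,h}$. It follows that $\E\sqrt{\gamma_i\theta_{i,h}}\le2K\,\E\sqrt{\gamma_iR_{i,h}}$.

Finally, $a_i=\max\{\theta_{i,0},\dots,\theta_{i,r-1},R_{i,r}\}$. Bounding the maximum by the sum and applying~\eqref{eq:purchases} gives $\E[U]\le4K+2K\cdot12$.
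\end{proof}

Next we show that the thresholds are high enough to keep the total price low. The multipliers depend on the virtual goods, so Lemma~\ref{lem:stable} cannot be applied to them directly. We use a union bound in which each candidate is weighted by its distance from $\gamma$.

\begin{lemma}\label{lem:price}
The multipliers $\beta_i=1/a_i$ satisfy $\E[P(\beta)]\le40(r+1)^6K$.
\end{lemma}

\begin{proof}
Prices never fall. Each good was either discarded by agent $i$, at a ratio of at most $a_i$, or was available to her in the last stage. Thus the final prices satisfy $\beta_iM_{i,g}\le w_{i,g}/a_i\le p_g$ for all $i$ and $g$. There are $rN$ purchases in total, so convexity gives
\begin{equation}\label{eq:cheap}
\sum_g\frac1{\max_i\beta_iM_{i,g}}\ge\sum_g\frac1{(1+n_g)^3}\ge\frac N{(r+1)^3}.
\end{equation}

For $k\in\mathbb{Z}^N$, let $\beta^k_i=2^{k_i}\gamma_i$ and $X_k=\sum_gP(\beta^k)/\max_i\beta_i^kM_{i,g}$. By Lemma~\ref{lem:stable}, $\E[e^{X_k/2}]=2^N$. Define
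\[
S=\max\Bigl\{0,\ \sup_k\bigl(X_k/2-\|k\|_1\ln2\bigr)\Bigr\}.
\]
Since $\sum_k2^{-\|k\|_1}=3^N$, we have $\E[e^S]\le1+6^N$, and so $\E[S]\le2N$.

Now take $k_i=\lfloor\log_2(\beta_i/\gamma_i)\rfloor$ and put $P'=P(\beta^k)$. Then $\beta^k\le\beta\le2\beta^k$, so $P(\beta)\le2P'$. We bound the positive and negative parts of $k$ separately. Since $P'\ge\sum_i\beta_i^ku_i^*=\frac1N\sum_i2^{k_i}$, concavity of the logarithm gives
\[
\frac{\ln2}N\sum_i\max\{k_i,0\}\le\ln(1+P')\le\sqrt{P'} .
\]
Also, $\max\{-k_i,0\}\ln2\le\ln2+\max\{\ln(\gamma_ia_i),0\}\le1+\sqrt{\gamma_ia_i}$.

Let $\kappa=2(r+1)^3\ge16$. Inequality~\eqref{eq:cheap} also holds for the smaller vector $\beta^k$, and therefore
\[
\frac{P'}\kappa\le\frac{X_k}{2N}\le\frac SN+\sqrt{P'}+1+U .
\]
As $\kappa\sqrt{P'}\le(\kappa^2+P')/2$, this implies $P'\le\kappa^2+2\kappa(S/N+1+U)$. By Lemma~\ref{lem:threshold},
$\E[P']\le\kappa^2+62\kappa K\le5\kappa^2K$. Doubling gives the claim.
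\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By~\eqref{eq:gamma} and AM--GM, $\gap(\beta)\le P(\beta)U^2$. Jensen's inequality and the last two lemmas give
\[
\E[\ln\gap(\beta)]\le\ln\bigl(40(r+1)^6K\bigr)+2\ln(28K)\le\Lambda-1 .
\]
Section~\ref{sec:bits} proves the bound on the message length and shows that a flag is posted with probability at most $N^{-2}$. When this happens, the gap is at most $N$. Since $\ln\gap\ge0$ always, the algorithm with the flag has $\E[\ln\gap(\beta)]\le\Lambda-1+N^{-2}\ln N\le\Lambda$. Lemma~\ref{lem:greedy} with $\delta=1/\Lambda$ now yields
\[
\E\Bigl[\ln\frac\OPT\ALG\Bigr]\le\frac{\ln\Lambda+1}{1-1/\Lambda}\le\ln\Lambda+3 .
\]
Hence $\E[\ALG]\ge\exp(\E\ln\ALG)\ge\OPT/(e^3\Lambda)$, and $e^3<21$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now show that no choice of messages does substantially better.

\begin{theorem}\label{thm:lower}
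Let $m\ge2$ be an integer and let $b\ge\log_2N$. If\/ $2^{18}m^8\,2^m\,r^4\,b\le N^{1/r}$, then $\rho(N,r,b)\ge m/55$. This holds even on instances with $T\le mN+1$ and values in $\{0,1,2,4,\dots,2^m\}$.
\end{theorem}

We begin with a small instance that is hard for an algorithm that has no predictions. We then prove that a protocol which leaks little information about popular goods learns almost nothing about unpopular ones. The hard instance combines these two facts.

\subsection{A Staircase}\label{sec:staircase}

Consider a group of $m$ agents, a block of $m$ consecutive goods, and a permutation $\sigma$ that gives the agents the \emph{ranks} $1,\dots,m$. In the \emph{staircase} $\sigma$, the agent of rank $k$ has value $2^\ell$ for the $\ell$-th good if $\ell\le k$, and value $0$ otherwise. Offline, each agent can get $2^k$ by taking the last good she values. Online, we discover which good that was only after it is gone.

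Give the agent of rank $k$ the weight $\omega_k=(m-k+1)/2^k$. The \emph{score} of an allocation of the block is the $\omega$-weighted sum of the group's utilities from it. The agent of rank $k$ gets less than $2^{k+1}$, so the score is at most $m(m+1)\le2m^2$.

\begin{lemma}\label{lem:stair}
If $\sigma$ is uniformly random and independent of what an online algorithm knows when the block begins, then the expected score is at most $2m$.
\end{lemma}

\begin{proof}
Let $\ell\le k$. Given the values of the first $\ell$ goods, the agent of rank $k$ is uniform among the $m-\ell+1$ agents who value the $\ell$-th good. Her expected share of it is at most $1/(m-\ell+1)\le1/(m-k+1)$. So her expected utility is at most $2^{k+1}/(m-k+1)=2/\omega_k$.
\end{proof}

\subsection{Each Stage Exposes One Level of Popularity}

Consider an $r$-stage blackboard protocol for $n$ players who have private random coins. The input $e_j$ of player $j$ is either $0$ or a permutation of $[m]$. Let $\mathcal D_q$ be the product distribution in which each $e_j$ is a uniform permutation with probability $q$, and is $0$ otherwise. Let $\Pi$ be the transcript. Write $\mathcal P_0$ for its law when all inputs are $0$, and $\mathcal P_{j,\sigma}$ for its law when $e_j=\sigma$ and all other inputs are $0$. With $\TV$ denoting total variation distance, define
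\[
d_j=\E_\sigma\,\TV(\mathcal P_{j,\sigma},\mathcal P_0).
\]
Mutual information is measured in nats.

\begin{lemma}\label{lem:block}
Let $D\ge4$ and $q_h=D^{r+1-h}/n$ for $h=1,\dots,r+1$, and suppose that $q_1\le1/2$. Let $A_h=I(e;\Pi)$ when $e\sim\mathcal D_{q_h}$. Then, for every $\lambda\ge2$,
\[
\frac1n\sum_jd_j\le\frac2\lambda\Bigl(r+\sum_{h=1}^rA_h\Bigr)+12r\sqrt{\lambda/D}.
\]
\end{lemma}

\begin{proof}
Conditioned on the inputs and on the transcript $\pi$ of the earlier stages, the players' coins remain independent. So the next messages have a product law $\mu(\cdot\mid e,\pi)=\prod_j\mu_j(\cdot\mid e_j,\pi)$. We define $\mu_j$ arbitrarily when $\pi$ is impossible for $e_j$.

Let $\BC(\mu,\nu)=\sum_y\sqrt{\mu(y)\nu(y)}$. This coefficient is multiplicative over products and satisfies $\TV\le\sqrt{2(1-\BC)}$. Define
\[
H(\pi)=\sum_j\E_\sigma\bigl[1-\BC\bigl(\mu_j(\cdot\mid\sigma,\pi),\mu_j(\cdot\mid0,\pi)\bigr)\bigr].
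\]
Suppose that each $e_j$ has the same marginal law as under $\mathcal D_q$. Then Jensen's inequality and the bound $1-\prod_jy_j\le\sum_j(1-y_j)$ on $[0,1]^n$ give
\begin{equation}\label{eq:tv}
\E_e\,\TV\bigl(\mu(\cdot\mid e,\pi),\mu(\cdot\mid0,\pi)\bigr)\le\sqrt{2qH(\pi)} .
\end{equation}

Call a transcript $\pi$ of $h-1$ stages \emph{loud} if $q_hH(\pi)>2\lambda$. In a run on the all-zero input, let $\tau$ be the first stage that starts from a loud transcript, with $\tau=r+1$ if there is none.

\emph{Before stage $\tau$, sparse inputs look like zero.} Let $h\le r+1$, and let $e$ have the marginals of $\mathcal D_{q_h}$. Couple a run on $e$ with the zero run, using an optimal coupling in each stage for as long as the two agree. The zero run has the same law for every $e$, so it is independent of $e$. By~\eqref{eq:tv}, the probability that the runs first differ in stage $h'$ and that $\tau>h'$ is at most $2\sqrt{\lambda q_h/q_{h'}}$. Summing the geometric series over $h'<h$,
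\begin{equation}\label{eq:couple}
\Pr[\text{the runs differ before stage $h$, and }\tau\ge h]\le4\sqrt{\lambda/D}.
\end{equation}

\emph{A loud stage costs information.} Fix $h\le r$ and let $e\sim\mathcal D_{q_h}$. In the run on $e$, let $\pi$ be the transcript of the first $h-1$ stages, and let $y$ be the messages of stage $h$. Let $Q(\cdot\mid\pi)$ be the law of $y$ given $\pi$, defined arbitrarily for impossible $\pi$. Put
\[
\iota(e,\pi,y)=\ln\frac{\mu(y\mid e,\pi)}{Q(y\mid\pi)} .
\]
Its expectation is $I(e;y\mid\pi)\le A_h$. Its negative part has expectation at most $\E[e^{-\iota}]\le1$. By Markov's inequality, $\Pr[\iota>\lambda]\le(A_h+1)/\lambda$ in this run.

Now fix a loud $\pi$, draw a fresh input $e\sim\mathcal D_{q_h}$, and draw $y\sim\mu(\cdot\mid e,\pi)$. Let $e'$ be an independent copy of $e$. Markov's inequality and Cauchy--Schwarz give
\begin{align*}
\Pr[\iota\le\lambda]
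&\le\exp(\lambda/2)\sum_y\sqrt{Q(y\mid\pi)}\;\E_e\sqrt{\mu(y\mid e,\pi)}\\
&\le\exp(\lambda/2)\Bigl(\E_{e,e'}\,\BC\bigl(\mu(\cdot\mid e,\pi),\mu(\cdot\mid e',\pi)\bigr)\Bigr)^{1/2}.
\end{align*}
The last expectation factors over the players. For each $j$, exactly one of $e_j$ and $e_j'$ is zero with probability $2q_h(1-q_h)\ge q_h$. So the expectation is at most $\exp(-q_hH(\pi))\le\exp(-2\lambda)$, and $\Pr[\iota\le\lambda]\le\exp(-\lambda/2)\le1/2$.

Apply this with $\pi$ taken from the zero run, which is independent of $e$. The event that $\tau=h$ and $\iota>\lambda$ then has probability at least $\frac12\Pr[\tau=h]$. If the coupled runs agree before stage $h$, we can use the same $y$ in the run on $e$. Together with~\eqref{eq:couple}, this gives
\[
\tfrac12\Pr[\tau=h]\le\frac{A_h+1}\lambda+4\sqrt{\lambda/D}.
\]

\emph{Conclusion.} Give a uniform permutation to one uniformly random player, and $0$ to all others. This input has the marginals of $\mathcal D_{q_{r+1}}$. The quantity $\frac1n\sum_jd_j$ is at most the probability that its run differs from the coupled zero run. By~\eqref{eq:couple} with $h=r+1$, this is at most $\Pr[\tau\le r]+4\sqrt{\lambda/D}$. Summing the previous display over $h\le r$ proves the lemma.
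\end{proof}

\subsection{Hardness for All Individual Predictions}

We first describe the random instance. Form $n=\lfloor N/m\rfloor$ groups of $m$ agents, leaving fewer than $m$ agents over. There are $B=mn$ blocks of $m$ goods, which arrive one block after another. They are followed by a last good that every agent values at $1$. Set
\[
\eta=\frac1{rm2^m},\qquad A=8mr^22^mb,\qquad\lambda=8m^2A,\qquad D=576r^2m^4\lambda .
\]
The hypothesis of Theorem~\ref{thm:lower} gives $(4mD)^r\le N$. As $n\ge N/(2m)$, the densities $q_h=D^{r+1-h}/n$ are at most $1/2$.

\textbf{Levels.} Each block $c$ independently receives a level $Z_c\in\{0,1,\dots,r\}$, where each nonzero level has probability $\eta$. Blocks of nonzero level are \emph{decoys}.

\textbf{Homes.} Each group $j$ independently receives a home $X_j$. With probability $1/m$ it has none, and we write $X_j=\emptyset$. Otherwise $X_j$ is a uniformly random block.

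\textbf{Values.} Group $j$ has an entry $e_{j,c}$ in each block $c$. If the entry is $0$, its members have no value for the block. If it is a permutation, their values form that staircase. Given the levels and homes, all entries are independent, with the following laws.
\begin{itemize}[nosep]
\item If $Z_c=h\ge1$, the column $e_c=(e_{j,c})_j$ has law $\mathcal D_{q_h}$.
\item If $Z_c=0$, then $e_{j,c}$ is a uniform permutation if $X_j=c$, and is $0$ otherwise.
\end{itemize}

A group is \emph{settled} if it has a home, its home has level $0$, and no other group has the same home. A group fails to be settled with probability at most $1/m+r\eta+n/B\le3/m$. We call the members of settled groups settled too.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We show that $\E[\ALG/\OPT]\le20e/m$ on this distribution. This implies the theorem, since $20e<55$. By averaging, we may fix the random string. Each $V_i$ is an integer below $N^3$, so we can include it in the first message. The whole board $\Pi$ then has at most $4rNb$ bits.

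\emph{Step 1: little is said about a typical decoy.} For a block $c$, define its \emph{context} $Y_c$ to consist of all homes, the levels of all other blocks, and all columns before $c$. The context is independent of $Z_c$.

Each context defines a protocol of the kind in Lemma~\ref{lem:block}. The players are the groups, and their inputs are their entries in block $c$. Each group reads its earlier entries from the context, samples its later entries privately, and sends the messages of its members. Private sampling is possible because entries are independent given the levels and homes. The leftover agents have fixed valuations, so the first player can speak for them. Let $A_h(Y_c)$ and $d_j(Y_c)$ be the quantities of Lemma~\ref{lem:block} for this protocol. The chain rule gives
\[
4rNb\ge I(e_1,\dots,e_B;\Pi\mid X,Z)=\sum_cI(e_c;\Pi\mid Y_c,Z_c)\ge\eta\sum_c\sum_{h=1}^r\E[A_h(Y_c)],
\]
where $e_1,\dots,e_B$ are the columns. Since $\eta B=n/(r2^m)$ and $N\le2mn$, the average over $c$ of $\E\sum_hA_h(Y_c)$ is at most $A$. Lemma~\ref{lem:block} and $r\le A$ now imply
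\begin{equation}\label{eq:avgd}
\frac1{nB}\sum_{j,c}\E[d_j(Y_c)]\le\frac{4A}\lambda+12r\sqrt{\lambda/D}=\frac1{m^2}.
\end{equation}

\emph{Step 2: home blocks have low scores.} Condition on a context $Y_c$ and on group $j$ being settled with home $c$. Then $e_{j,c}=\sigma$ is uniform, the rest of the column is zero, and the board has law $\mathcal P_{j,\sigma}$. When block $c$ begins, everything the algorithm knows is determined by $Y_c$ and the board.

Suppose the board were instead drawn from $\mathcal P_0$, independently of $\sigma$. (Let the algorithm allocate nothing on histories that cannot occur.) By Lemma~\ref{lem:stair}, the expected score would be at most $2m$. Scores lie in $[0,2m^2]$, so the true conditional expectation is at most $2m+2m^2d_j(Y_c)$.

To apply~\eqref{eq:avgd}, we must remove the conditioning on $X_j=c$. Changing $X_j$ from $c$ to $\emptyset$ does not affect the law of any other column. So it changes neither the protocol for block $c$ nor the law of the rest of the context. Hence
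\[
\E[d_j(Y_c)\mid X_j=c]=\E[d_j(Y_c)\mid X_j=\emptyset]\le m\,\E[d_j(Y_c)].
\]
Since $\Pr[X_j=c]\le1/B$, the home scores of the settled groups have expected sum at most
\[
2mn+2m^2\cdot\frac mB\sum_{j,c}\E[d_j(Y_c)]\le4mn\le4N .
\]

\emph{Step 3: the other goods contribute little.} For a settled agent $i$, let $k_i$ be her rank in her home block. Outside that block, she values only decoys and the last good. The expected number of decoys is $r\eta B=n/2^m$, and each provides total utility less than $2^{m+1}$. All weights are at most $m/2$. So the expected weighted utility from these goods is at most $\frac m2(2n+1)\le2N$. Combining this with Step 2,
\begin{equation}\label{eq:weighted}
\E\sum_{i\text{ settled}}\omega_{k_i}u_i\le6N .
\end{equation}

\emph{Step 4: comparison with the optimum.} Consider the allocation that gives each settled agent the $k_i$-th good of her home block, and average it with the algorithm's allocation. In the average, every agent has utility at least $u_i/2$, and every settled agent has utility at least $2^{k_i}/2$. In each settled group, the product of the numbers $m-k_i+1$ is $m!\ge(m/e)^m$. Therefore
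\[
\frac\ALG\OPT\le2\Bigl(\prod_{i\text{ settled}}\frac{u_i}{2^{k_i}}\Bigr)^{1/N}
\le2\Bigl(\prod_{i\text{ settled}}\frac em\,\omega_{k_i}u_i\Bigr)^{1/N}
\le\frac{2e}{mN}\Bigl(\sum_{i\text{ settled}}\omega_{k_i}u_i+mF\Bigr).
\]
Here $F$ is the number of agents who are not settled, and the last step is AM--GM with a factor $1$ for each of them. We have $\E[F]\le3n+m\le4N/m$. With~\eqref{eq:weighted}, this gives $\E[\ALG/\OPT]\le20e/m$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\noindent\textbf{Inaccurate forecasts.}
Suppose the agents run the prediction phase on forecasts $\hat v$ with $v_{i,t}/d\le\hat v_{i,t}\le c\,v_{i,t}$, for known $c,d\ge1$. The true total price is at most $d$ times the forecast one, and the forecast optimum is at most $c$ times the true one. So the gap grows by a factor of at most $cd$. Using $\delta=1/(\Lambda+\ln(cd))$, the proof of Theorem~\ref{thm:upper} gives the ratio $21(\Lambda+\ln(cd))$.

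\medskip
\noindent\textbf{Exact statistics.}
On the instances of Theorem~\ref{thm:lower}, the multiset of an agent's values can be written with $O(\log^2N)$ bits. Hence the ratio remains $\Omega(\log N)$ for exact frequency predictions. The same is true for every function of this multiset, such as the largest value or the maximin share.

\medskip
\noindent\textbf{What remains open.}
For $r\ge2$, our bounds match only up to a constant factor and an additive $O(\log\log N)$ term, so we do not determine the ratio when $b$ is within a polylogarithmic factor of $N^{1/r}$. We have also not determined how many bits are needed for a ratio of $1+\epsilon$.

\section{Additional Proofs}\label{sec:extra}

\subsection{Message Lengths in \algoname}\label{sec:bits}

Fix an agent $i$. By Lemma~\ref{lem:stable} and~\eqref{eq:moment}, her exponents are independent and satisfy $\E[2^{j_{i,g}/2}]\le4$. By Markov's inequality and a union bound, the probability that some $s$ of them sum to more than $J$ is at most
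\[
\binom Ns4^s\,2^{-J/2}\le N^{-3}.
\]
So the probability that any agent posts a flag is at most $N^{-2}$.

Suppose that no flag is posted. A set of at most $s$ virtual goods can be written with $\lceil s\log_2(eN/s)\rceil$ bits, and its exponents can be written in unary with $J+s$ bits. The posted threshold is either $0$ or $2^jV_i/k^3$, for integers $0\le j\le J$ and $1\le k\le rN+1$. It takes $O(\log N)$ bits. The total is $O(s\log(2N/s)+\log N)$.

\subsection{Proofs of Theorems~\ref{thm:one} and~\ref{thm:many}}

Every ratio lies between $1$ and $N$, so we may assume that $N$ exceeds any given constant.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If $b\le\sqrt N$, the upper bound follows from Lemma~\ref{lem:greedy} with $\beta_i=1/V_i$ and $\delta=1/\ln N$, or from~\cite{BGGJ}. Otherwise, let $\ell=\log_2(2N/b)$ and $s=\lfloor\epsilon b/\ell\rfloor$, for a small constant $\epsilon>0$. Then $s\log(2N/s)=O(b\,\epsilon\log(1/\epsilon))$ and $\log N=o(b)$, so the messages of Theorem~\ref{thm:upper} fit in $b$ bits. We have $K=O(\ell N/b)$, which gives the ratio $O(1+\log(N/b))$.

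For the lower bound, let $b'=\max\{b,\lceil\log_2N\rceil\}$, and note that $\rho(N,1,b)\ge\rho(N,1,b')$ and $1+\log(N/b')=\Theta(1+\log(N/b))$. If $N/b'$ is bounded by a constant, there is nothing to prove. Otherwise, Theorem~\ref{thm:lower} applies with $m=\lfloor\frac12\log_2(N/b')\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $G=N^{1/r}/b\ge(\log N)^C$. This forces $r\le\log_2N$. For the upper bound, apply Theorem~\ref{thm:upper} with $s=\lfloor b/(C\log N)\rfloor$. If $C$ is large enough, the messages fit in $b$ bits. We have $K=O(G\log N)$, so the ratio is $O(\log G+\log\log N)=O(\log G)$.

For the lower bound, take $m=\lfloor\frac14\log_2G\rfloor$. If $C$ and $N$ are large enough, then $2^m\le G^{1/4}$, $r^4\le G^{1/4}$, and $2^{18}m^8\le G^{1/2}$. So Theorem~\ref{thm:lower} applies.

When $b=\lceil C\log N\rceil$, we have $\log G=(\log N)/r-O(\log\log N)$, which gives the second statement. Finally, fix $r$. The choice $s=\lceil N^{1/r}\rceil$ gives $K=1$, and hence a constant ratio with $O(N^{1/r}\log N)$ bits. If instead $b=o(N^{1/r})$, then Theorem~\ref{thm:lower} applies to $\max\{b,\lceil\log_2N\rceil\}$ with $m\to\infty$.
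\end{proof}

\end{document}
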